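\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Order isomorphisms on plurisubharmonic functions\\ and other subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order isomorphisms between classes of plurisubharmonic functions, and more generally between classes of functions whose Hessian lies in a convex elliptic cone. Neither linearity nor continuity is assumed. On Stein manifolds, and for K\"ahler classes on compact manifolds, every order isomorphism comes from a biholomorphic or anti-biholomorphic map. For big classes it comes, up to conjugation, from a bimeromorphic map, and we classify the ordered sets $PSH(X,\theta)$ completely. In particular, the order on the plurisubharmonic metrics of the canonical bundle determines a variety of general type up to birational equivalence and conjugation. The same theorem gives fractional linear maps for convex functions, Kelvin transforms for subharmonic functions, and only affine maps for every other rotation invariant cone. We also show that spaces of K\"ahler potentials admit no order reversing isomorphism.
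\end{abstract}

\section{Introduction}

A program of Artstein-Avidan and Milman asks how much of convex analysis is already contained in the pointwise order. Up to linear terms, the Legendre transform is the only order reversing isomorphism of the convex functions on $\R^n$ \cite{AM}, and polarity plays the same role for convex bodies \cite{BS}. Artstein-Avidan, Florentin and Milman \cite{AFM} considered convex functions on a convex subset of $\R^n$, a ``window'', and proved that their order isomorphisms act by fractional linear maps. Thus the order remembers the projective geometry of the window. For results in Banach spaces see \cite{IRS} and \cite{CL}.

Convexity is the inequality $D^2u\ge0$, and other geometries have inequalities of their own. Conformal geometry has the subharmonic functions, and complex geometry has the plurisubharmonic ones. In this paper we show that there, too, the order remembers the geometry. Our general result, Theorem \ref{Thm_Main}, concerns classes of functions on manifolds which are defined locally by asking the Hessian to lie in a convex elliptic cone. It states that every order isomorphism between two such classes has the form
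\begin{equation}\label{Eq_Form}
\cT u=a\cdot(u\circ\psi)+h,
\end{equation}
where $\psi$ is a diffeomorphism between dense open subsets, whose differential matches the two cones, and $a>0$ and $h$ are smooth functions.

The main consequences are in complex geometry. For Stein manifolds, and for K\"ahler classes on compact manifolds, $\psi$ is a global biholomorphic or anti-biholomorphic map and $a$ is constant (Theorems \ref{Thm_Stein} and \ref{Thm_Kahler}). For big classes on compact K\"ahler manifolds, $\psi$ is bimeromorphic up to conjugation, and the ordered sets are classified by the positive part of the Zariski decomposition (Theorem \ref{Thm_Big}). For varieties of general type this gives a birational invariant which is complete up to conjugation (Corollary \ref{Cor_General-Type}). In $\R^n$ we find that the fractional linear maps of \cite{AFM} are exceptional: among the cones which contain no line, only the cone of convex functions allows a non-affine $\psi$ (Theorem \ref{Thm_Which}).

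Earlier theorems which recover a complex manifold from a space of functions use more structure. Chi and Yau \cite{CY} recover the birational type from linear isometries of spaces of pluricanonical forms, and Lempert \cite{Le} and Darvas \cite{Da} study isometries of the Mabuchi metric on K\"ahler potentials. In the theory of harmonic and subharmonic morphisms (see \cite{Fu}, \cite{ACH}) the point map is given in advance. We are not aware of an earlier description of the order isomorphisms, even for subharmonic functions on the disc.

The proof in \cite{AFM} finds points through delta functions, and then applies a local version of the fundamental theorem of projective geometry. Our classes contain no delta functions, and our manifolds have no lines. Instead we show that although the minimum of two subsolutions is usually not a subsolution, the pointwise inequality $\min\{u_1,u_2\}\le v$ can be expressed through the order. The expression is modelled on the distributive joins of Bruns and Lakser \cite{BL}, and its proof borrows a summation trick from the study of the fine topology \cite{BT}. Points are then found as prime filters, an idea which goes back to Kaplansky \cite{Ka} for the lattice of all continuous functions. Finally, a blow-up argument shows that the transform is affine.

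Section \ref{Sect_Classes} introduces the classes, and Section \ref{Sect_Main} proves the general theorem. Section \ref{Sect_Window} deals with windows in $\R^n$ and Section \ref{Sect_PSH} with complex manifolds. We end with smooth K\"ahler potentials, where we also show that the complex Legendre transform of \cite{BCKR} has no global counterpart.

\section{Classes of subsolutions}\label{Sect_Classes}

It is useful to keep in mind the three transforms
\[
u\mapsto(1-x_1)\,u\Big(\frac{x}{1-x_1}\Big),\qquad
u\mapsto|x|^{2-n}\,u\Big(\frac{x}{|x|^2}\Big),\qquad
u\mapsto u\Big(\frac1z\Big)+\log|z|.
\]
On suitable domains the first preserves convexity, and the other two preserve subharmonicity, in $\R^n$ and in $\C$ respectively. All three have the form \eqref{Eq_Form}. In this section we set up a framework which contains them.

\subsection{Definitions and basic properties}

We identify quadratic forms on $\R^n$ with symmetric matrices, and write $\cP$ for the cone of positive semi-definite ones.

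\begin{defn}
A closed convex cone $F$ of symmetric matrices is {\em elliptic} if $\cP\subseteq F$ and $F\cap(-\cP)=\{0\}$.
\end{defn}

The dual cone $F^*=\{B:\operatorname{tr}(AB)\ge0\text{ for all }A\in F\}$ lies in $\cP$. Separating $F$ from the compact set $\{-A:A\in\cP,\ \operatorname{tr}A=1\}$, we see that $F^*$ contains a positive definite matrix, so such matrices are dense in $F^*$. For each of them, $\Delta_Bu=\operatorname{tr}(BD^2u)$ is the Laplacian in suitable linear coordinates.

\begin{defn}
A function on an open set $M\subseteq\R^n$ is {\em $F$-subharmonic} if it is subharmonic with respect to $\Delta_B$ for every positive definite $B\in F^*$. The class of these functions is denoted $SH_F(M)$.
\end{defn}

For us, subharmonic functions are upper-semi-continuous and locally integrable, with values in $[-\infty,\infty)$, and continuous functions are finite. See Harvey and Lawson \cite{HL} for the general theory. We need only the following properties, which are immediate from classical potential theory.

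\begin{enumerate}
\item The notion is local. It is preserved by maxima, sums, positive multiples, locally uniform limits, and translations and dilations of the variable. On a connected set, a decreasing limit is either $F$-subharmonic or identically $-\infty$.
\item A smooth $u$ is $F$-subharmonic if and only if $D^2u\in F$. By convolution, every $F$-subharmonic function is locally a decreasing limit of smooth ones.
\item If $u$ and $-u$ are both $F$-subharmonic we call $u$ {\em $F$-flat}. Such a function is $\Delta_B$-harmonic, hence real analytic, and $D^2u\in F\cap(-F)$.
\end{enumerate}

\begin{exm}
The cone $\cP$ gives the finite locally convex functions, and the half space $\{\operatorname{tr}A\ge0\}$ gives the subharmonic ones. Between them lie the cones of the $k$-Hessian equations. On $\C^n$, the cone $F_\C$ of quadratic forms $Q$ with $Q(\xi)+Q(i\xi)\ge0$ for all $\xi$ gives the plurisubharmonic functions, and its flat functions are the pluriharmonic ones.
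\end{exm}

\subsection{Admissible classes}

All manifolds are connected and of positive dimension. Let $M$ be a manifold with a sheaf of functions, whose sections we call {\em subsolutions}. A {\em model chart} is a coordinate chart, together with an elliptic cone $F$ and a smooth function $q$, such that a function $u$ on an open subset of the chart is a subsolution if and only if $u+q$ is $F$-subharmonic. When a model chart is centered at a point $x$, we normalize $q(x)=0$.

\begin{defn}
A set $\cS$ of subsolutions on $M$ is an {\em admissible class} if the following hold.
\begin{enumerate}
\item[(A1)] $\cS$ contains a smooth function $\rho$, and $M$ is covered by model charts in which $D^2(\rho+q)$ lies in the interior of $F$.
\item[(A2)] If $u,v\in\cS$, $C\in\R$, and $w\le\max\{u,v\}+C$ is a subsolution on $M$, then $w\in\cS$.
\item[(A3)] For all $u\in\cS$, $x\in M$, $t\in\R$, and every neighborhood $V$ of $x$, there is $v\in\cS$ with $v(x)<t$ and $v\ge u$ outside $V$.
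\end{enumerate}
The class is {\em proper} if for every $u\in\cS$ there is $v\in\cS$ such that all the sets $\{u>v-j\}$, $j=1,2,\dots$, are relatively compact in $M$.
\end{defn}

By (A2), an admissible class is closed under maxima, addition of constants, and decreasing limits which are not identically $-\infty$.

Let $X$ be a complex manifold and $\theta$ a smooth closed real $(1,1)$-form. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The class $PSH(X,\theta)$ consists of the functions $u\not\equiv-\infty$ such that $u+q$ is plurisubharmonic for every local solution of $dd^cq=\theta$. For $\theta=0$ we write $PSH(X)$. Standard facts on these classes may be found in \cite{De} and \cite{GZ}.

\begin{lem}\label{Lem_Examples}
{\rm(a)} If $M\subseteq\R^n$ is open and connected, then $SH_F(M)$ is admissible. It is proper if $M$ has a continuous $F$-subharmonic exhaustion function, in particular if $M$ is convex.

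{\rm(b)} Let $Z\subsetneq X$ be a closed analytic set, possibly empty. Assume that some $\rho\in PSH(X,\theta)$ is smooth on $M=X\setminus Z$, with $\theta+dd^c\rho>0$ there. Then restriction to $M$ identifies the ordered set $PSH(X,\theta)$ with an admissible class. If $Z=\emptyset$, this class is proper when $X$ is compact, and when $X$ is Stein.
\end{lem}

\noindent{\bf Proof.} (a) Take $\rho(y)=|y|^2$. For (A3) take $v(y)=u(y)-C+A|y-x|^2$, with $C$ and then $A$ large. For properness, add the exhaustion function to $u$.

(b) An inequality between plurisubharmonic functions holds everywhere once it holds almost everywhere, so restriction respects the order in both directions. Holomorphic charts, with the cone $F_\C$, give (A1). Plurisubharmonic functions which are locally bounded above near $Z$ extend across $Z$, which gives (A2). For (A3), choose a coordinate ball $B\Subset V$ centered at $x$, a constant $C$ with $\rho+C>u$ on $B$, and $\chi\in C_c^\infty(B)$ equal to $1$ near $x$. For small $\eps>0$ the function
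\[ v=\max\{u,\rho+C\}+\eps\chi\log|z-x| \]
lies in $PSH(X,\theta)$, and it satisfies $v\ge u$ outside $B$ and $v(x)=-\infty$. Properness is trivial for compact $X$, and follows as in (a) for Stein $X$. \qed

\subsection{Two constructions}

In the next two lemmas $\cS$ is an admissible class on $M$. The first lemma extends local subsolutions.

\begin{lem}\label{Lem_Glue}
Let $B\Subset M$ be an open neighborhood of $x$, and let $t,K\in\R$. There is $w\in\cS$ with $w(x)<t$, such that for every subsolution $v\le K$ on $B$, the function equal to $\max\{v,w\}$ on $B$ and to $w$ elsewhere belongs to $\cS$. In particular, a continuous subsolution defined near $x$ agrees near $x$ with an element of $\cS$.
\end{lem}

\noindent{\bf Proof.} Choose $C$ with $\rho+C\ge K$ on $B$, and a neighborhood $V\Subset B$ of $x$. By (A3) there is $w\in\cS$ with $w(x)<t$ and $w\ge\rho+C$ outside $V$. The glued function equals $w$ outside $V$, so it is a subsolution. It is at most $\max\{w,\rho+C\}$, so it lies in $\cS$. For the last statement take $t=v(x)$; then $w<v$ near $x$ by upper-semi-continuity. \qed

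\medskip
The second lemma produces a bump inside the set $\{\min_iu_i>v\}$. Some care is needed, because this set may have empty interior.

\begin{lem}\label{Lem_Bump}
Let $u_1,\dots,u_k,v\in\cS$ satisfy $\min_iu_i(x)>v(x)$, and let $V$ be a neighborhood of $x$. There are $w,z\in\cS$ such that $w\ge v$, $x\in\{z>w\}\subseteq V$, and $z\le\min_iu_i$ on $\{z>w\}$.
\end{lem}

\noindent{\bf Proof.} Choose $t>v(x)$ and $\eps>0$ with $t+(k+3)\eps\le\min_iu_i(x)$. Put $r=\rho-\rho(x)+t$ and $w=\max\{v,r\}$. In a model chart as in (A1), centered at $x$, the functions $\hat u_i=u_i+q-u_i(x)$ are $F$-subharmonic and vanish at $x$. On a small ball $B$ around $x$, relatively compact in $V$ and in the chart, we have
\[ \hat u_i\le\eps,\qquad |q|\le\eps,\qquad v<r<t+\eps. \]
For large $A$, the bounded function
\[ \beta(y)=\max\Big\{0,\ \sum_i\hat u_i(y)+\eps-A|y|^2\Big\},\qquad y\in B, \]
has compact support in $B$. Extend it by zero and let $z=w+\tau\beta$, where $\tau>0$ is small. On $B$,
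\[ z+q=(r+q-\tau A|y|^2)+\tau\max\Big\{A|y|^2,\ \sum_i\hat u_i+\eps\Big\}, \]
and both terms are $F$-subharmonic, the first by (A1). Hence $z\in\cS$. We may also assume $\tau\beta\le\eps$.

The set $\{z>w\}=\{\beta>0\}$ contains $x$. On it we have $\sum_i\hat u_i>-\eps$, and so $\hat u_i>-k\eps$ for each $i$. Thus $u_i>u_i(x)-(k+1)\eps\ge t+2\eps\ge z$ there. \qed

\section{Order isomorphisms of admissible classes}\label{Sect_Main}

\subsection{Introduction}

An {\em order isomorphism} is a bijection $\cT$ such that $u\le v$ if and only if $\cT u\le\cT v$. In this section we prove the following.

\begin{thm}\label{Thm_Main}
Let $\cS_1$ and $\cS_2$ be admissible classes on $M$ and $N$, and let $\cT:\cS_1\to\cS_2$ be an order isomorphism. There exist dense open sets $M'\subseteq M$ and $N'\subseteq N$, a diffeomorphism $\psi:N'\to M'$, and smooth functions $a>0$ and $h$ on $N'$, such that for every $u\in\cS_1$
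\[ \cT u=a\cdot(u\circ\psi)+h\qquad\text{on }N'. \]
Moreover:
\begin{enumerate}
\item Two elements of $\cS_2$ which agree on $N'$ are equal.
\item In model charts with data $(F,p)$ on $M'$ and $(G,q)$ on $N'$, the functions $a$, $a\psi_1,\dots,a\psi_n$ and $h+q-a\cdot(p\circ\psi)$ are $G$-flat, and at every point $G=\{D\psi^TA\,D\psi:A\in F\}$.
\item If both classes are proper, then $M'=M$ and $N'=N$.
\end{enumerate}
\end{thm}

\begin{rem}
In general one must pass to subsets. For example, a ball in $\C^2$ and the same ball with its center removed have the same plurisubharmonic functions.
\end{rem}

The plan is as follows. We first describe pointwise minima through the order. This lets us define prime filters, which replace the delta functions, and obtain a point map. We then show that this map is affine on fibers, and smoothness follows.

\subsection{The pointwise minimum}

The function $\max\{u,v\}$ is the least upper bound of $u$ and $v$ in an admissible class, so order isomorphisms preserve maxima. For minima we have the following substitute.

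\begin{prop}\label{Prop_Min}
Let $\cS$ be admissible and $u_1,\dots,u_k,v\in\cS$. Then $\min_iu_i\le v$ on $M$ if and only if for all $w,z\in\cS$,
\begin{equation}\label{Eq_Min}
w\ge v\ \text{ and }\ z\le\max\{u_i,w\}\text{ for all }i\qquad\Longrightarrow\qquad z\le w.
\end{equation}
In particular, order isomorphisms preserve the relation $\min_iu_i\le v$.
\end{prop}

\noindent{\bf Proof.} If $\min_iu_i\le v$, the assumptions in \eqref{Eq_Min} give $z\le\max\{\min_iu_i,w\}=w$. If $\min_iu_i(x)>v(x)$ for some $x$, then the functions $w,z$ of Lemma \ref{Lem_Bump} violate \eqref{Eq_Min}. \qed

\subsection{Prime filters}

\begin{defn}
A non empty subset $\cU$ of an admissible class $\cS$ is a {\em prime filter} if the following hold.
\begin{enumerate}
\item[(P1)] If $u_1,\dots,u_k\in\cU$, $v\in\cS$ and $\min_iu_i\le v$, then $v\in\cU$.
\item[(P2)] If $u,v\in\cS$ and $\max\{u,v\}\in\cU$, then $u\in\cU$ or $v\in\cU$.
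\item[(P3)] Every decreasing sequence in $\cU$ has a lower bound in $\cU$.
\end{enumerate}
\end{defn}

By Proposition \ref{Prop_Min}, order isomorphisms map prime filters to prime filters. By (P3), a prime filter never contains a whole sequence $v-j$, $j=1,2,\dots$. For $x\in M$ and $t\in\R$, the set
\[ \cU_{x,t}=\{u\in\cS:u(x)\ge t\} \]
is a prime filter, which we call a {\em point filter}. It follows from (A3) that
\begin{equation}\label{Eq_Nested}
\cU_{x,t}\subseteq\cU_{x',t'}\qquad\Longleftrightarrow\qquad x=x'\text{ and }t\ge t'.
\end{equation}

\begin{lem}\label{Lem_Filter}
Let $\cU$ be a prime filter. Assume that $\{u_0>v_0\}$ is relatively compact for some $u_0\in\cU$ and $v_0\in\cS\setminus\cU$. Then $\cU=\cU_{x,t}$ for some $x\in\{u_0>v_0\}$ and $t\in\R$.
\end{lem}

\noindent{\bf Proof.} Consider the sets $\{u>v\}$, where $u\in\cU$ and $v\in\cS\setminus\cU$. Any finitely many of them intersect. Indeed, $\max_iv_i\notin\cU$ by (P2), so $\min_iu_i>\max_iv_i$ somewhere by (P1). One of the sets is relatively compact, and therefore their closures have a common point $x$. This means that
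\begin{equation}\label{Eq_Local}
u\in\cU,\quad v\in\cS,\quad v\ge u\text{ near }x\qquad\Longrightarrow\qquad v\in\cU.
\end{equation}
Let $r_s=\rho-\rho(x)+s$ and $t=\inf\{s:r_s\in\cU\}$. By (P3), $t>-\infty$. If $u\in\cU$ and $s>u(x)$, then $r_s>u$ near $x$, so $r_s\in\cU$. Hence $t$ is finite and $\cU\subseteq\cU_{x,t}$.

Conversely, let $u\in\cU_{x,t}$. On a neighborhood of a small closed ball $\overline B$ around $x$ there are continuous subsolutions $v_j>u$ which decrease to $u$. Take $w$ from Lemma \ref{Lem_Glue}, with $K=\max_{\overline B}v_1$, and let $u_j\in\cS$ be the function obtained by gluing $v_j$ to $w$. Since $v_j$ is continuous and $v_j(x)>t$, we have $u_j\ge r_s$ near $x$ for some $s>t$. So $u_j\in\cU$ by \eqref{Eq_Local}. The sequence $u_j$ decreases, and its limit is at most $\max\{u,w\}$. By (P3) and (P1), $\max\{u,w\}\in\cU$. But $w(x)<t$, so $w\notin\cU$, and (P2) gives $u\in\cU$.

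Thus $\cU=\cU_{x,t}$, and in particular $u_0(x)\ge t>v_0(x)$. \qed

\begin{cor}\label{Cor_Filter}
A prime filter contained in $\cU_{x,t}$ equals $\cU_{x,t'}$ for some $t'$. In a proper class, every prime filter is a point filter.
\end{cor}

\noindent{\bf Proof.} Take any $u_0$ in the filter. In the first case, (A3) provides $v_0$ as in the lemma, and \eqref{Eq_Nested} identifies the base point. In the second case take $v_0=v-j$, where $v$ comes from the definition of properness and $j$ is large. \qed

\subsection{The point map}

\begin{prop}\label{Prop_Point-Map}
In the setting of Theorem \ref{Thm_Main} there exist dense open sets $M'\subseteq M$ and $N'\subseteq N$, a homeomorphism $\phi:M'\to N'$, and increasing bijections $g_x:\R\to\R$, such that $g_x(t)$ is continuous on $M'\times\R$ and
\begin{equation}\label{Eq_Point-Map}
(\cT u)(\phi(x))=g_x(u(x)),\qquad u\in\cS_1,\ x\in M',
\end{equation}
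where $g_x(-\infty)=-\infty$. The filter $\cT\cU_{x,t}$ is a point filter exactly when $x\in M'$, and then it equals $\cU_{\phi(x),g_x(t)}$. Items 1 and 3 of the theorem hold for these sets.
\end{prop}

\noindent{\bf Proof.} Let $D$ be the set of all $(x,t)\in M\times\R$ for which $\cT\cU_{x,t}$ is a point filter. Write $\rho_1,\rho_2$ for the functions of (A1) in the two classes. Each of the steps below applies to $\cT^{-1}$ as well.

\smallskip\noindent{\sl Openness.} Let $\cT\cU_{x,t}=\cU_{y,s}$, and let $V\Subset N$ be a neighborhood of $y$. Take $u=\rho_1+C$ with $u(x)>t$. By (A3) there is $v\in\cS_2$ with $v(y)<s$ and $\{\cT u>v\}\subseteq V$. Then $(\cT^{-1}v)(x)<t$, so the open set
\[ O=\{(x',t'):(\cT^{-1}v)(x')<t'<u(x')\} \]
contains $\{x\}\times[t,u(x))$. For $(x',t')\in O$, the prime filter $\cT\cU_{x',t'}$ contains $\cT u$ and not $v$. By Lemma \ref{Lem_Filter} it is a point filter with base point in $V$. Since $C$ may be arbitrarily large, $D$ is open and contains $\{x\}\times[t,\infty)$.

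Let $M'$ be the projection of $D$ to $M$, and define $N'$ in the same way for $\cT^{-1}$. For $x\in M'$, the set $I_x=\{t:(x,t)\in D\}$ is either $\R$ or an open upper half line. By \eqref{Eq_Nested} we can write $\cT\cU_{x,t}=\cU_{\phi(x),g_x(t)}$ for $t\in I_x$, where $\phi:M'\to N'$ is a bijection, and $g_x$ is an increasing bijection of $I_x$ onto the corresponding set $J_{\phi(x)}$ for $\cT^{-1}$. Since $V$ was arbitrary, $\phi$ is continuous, and so is its inverse.

\smallskip\noindent{\sl The fibers are full lines.} Suppose that $I_x=(t_0,\infty)$ with $t_0$ finite, and let $y=\phi(x)$. Applying (P3) to the sequences $u+1/j$, we see that $\cU_{x,t_0}$ is the smallest prime filter containing all $\cU_{x,t}$ with $t>t_0$. Therefore $\cT\cU_{x,t_0}$ is the smallest prime filter containing all $\cU_{y,s}$ with $s\in J_y$. If $J_y=\R$, it contains all the functions $\rho_2-j$, which is impossible. If $J_y=(s_0,\infty)$, it equals $\cU_{y,s_0}$, and then $t_0\in I_x$, again a contradiction. Hence $I_x=\R$, and likewise $J_y=\R$. Now $u(x)\ge t$ is equivalent to $(\cT u)(y)\ge g_x(t)$ for every real $t$, which is \eqref{Eq_Point-Map}.

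\smallskip\noindent{\sl Density.} Let $u,v\in\cS_2$, and let $V\Subset N$ be an open set which meets $\{u>v\}$. By Lemma \ref{Lem_Bump} there are $w,z\in\cS_2$ with $\emptyset\ne\{z>w\}\subseteq V\cap\{u>v\}$. Since $\cT^{-1}z\not\le\cT^{-1}w$, some $\cU_{x,t}$ contains $\cT^{-1}z$ and not $\cT^{-1}w$. By Lemma \ref{Lem_Filter}, its image is a point filter with base point in $\{z>w\}$. So $N'$ meets $V\cap\{u>v\}$. This proves item 1. Taking $u=\rho_2+1$ and $v=\rho_2$, it also shows that $N'$ is dense. Item 3 follows from Corollary \ref{Cor_Filter}.

\smallskip\noindent{\sl Continuity.} Let $g_x(t)<s$. Choose $t_1>t$ with $g_x(t_1)<s$, and put $r=\rho_1-\rho_1(x)+t_1$. For $(x',t')$ near $(x,t)$ we have $t'<r(x')$, and $(\cT r)(\phi(x'))<s$ by upper-semi-continuity. Thus $g_{x'}(t')<s$. Now let $g_x(t)>s$, and choose $t_2$ with $g_x^{-1}(s)<t_2<t$. The same argument for $\cT^{-1}$ gives $g_{x'}^{-1}(s)<t_2$ for $x'$ near $x$. Hence $g_{x'}(t')>s$ near $(x,t)$. \qed

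\subsection{The form of the point map - completing the proof}

\noindent{\bf Proof of Theorem \ref{Thm_Main}.} Let $\psi=\phi^{-1}$. By Lemma \ref{Lem_Glue}, formula \eqref{Eq_Point-Map} carries every continuous subsolution on an open set $O\subseteq M'$ to a continuous subsolution on $\phi(O)$. The same holds in the opposite direction.

\smallskip\noindent{\sl The maps $g_x$ are affine.} We transport the operation $u\mapsto u+c$ to $N'$. For $c\in\R$ let
\[ S_c(y,s)=g_{\psi(y)}\big(g_{\psi(y)}^{-1}(s)+c\big). \]
This function is continuous in $(y,s)$, and $S_c(y,v(y))$ is a subsolution whenever $v$ is a continuous subsolution on an open subset of $N'$. Take a model chart $(G,q)$ centered at $y_0\in N'$, and use $v(y)=y_1/\eps-q(y)$. After the substitution $y=\eps\xi$ we find that
\[ \xi\longmapsto S_c\big(\eps\xi,\ \xi_1-q(\eps\xi)\big)+q(\eps\xi) \]
is $G$-subharmonic. As $\eps\to0$, these functions converge locally uniformly, on the whole space, to $S_c(y_0,\xi_1)$. A $\Delta_B$-subharmonic function of $\xi_1$ alone is convex. So $S_c(y_0,\cdot)$ is an increasing convex bijection of $\R$. Its inverse $S_{-c}(y_0,\cdot)$ is convex too, and therefore both are affine. For $c\ne0$ they have no fixed point, so they are translations. In other words, $g_x(t+c)-g_x(t)$ does not depend on $t$. Since $g_x$ is continuous, it is affine, and we may write
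\[ g_{\psi(y)}(t)=a(y)t+h(y) \]
with continuous functions $a>0$ and $h$.

\smallskip\noindent{\sl Smoothness.} Take model charts $(F,p)$ and $(G,q)$, and shrink them so that their domains correspond under $\psi$. Let $\cC_F$ and $\cC_G$ be the cones of continuous $F$-subharmonic and $G$-subharmonic functions on these domains. Put $Lu=a\cdot(u\circ\psi)$ and $k=h+q-a\cdot(p\circ\psi)$. We have shown that
\[ L\cC_F+k=\cC_G. \]
Since $0\in\cC_F$, we get $k\in\cC_G$. Since $0\in\cC_G$, we get $-k\in L\cC_F$, hence $-2k\in L\cC_F$, hence $-k\in\cC_G$. So $k$ is $G$-flat, and $L\cC_F=\cC_G$. In particular $L$ maps flat functions to flat functions. Applying it to the constant $1$ and to the coordinates, we see that $a$ and $a\psi_i$ are $G$-flat. Thus $a$, $\psi$ and $h$ are smooth. By symmetry $\phi$ is smooth, so $\psi$ is a diffeomorphism.

Finally, let $A\in F$, $x_0=\psi(y_0)$, and $u(x)=\frac12\iprod{A(x-x_0)}{x-x_0}$. The Hessian of $Lu$ at $y_0$ is $a\,D\psi^TA\,D\psi$, and it lies in $G$. The same argument for $\cT^{-1}$ gives the opposite inclusion in item 2. \qed

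\section{Subsolutions on a window}\label{Sect_Window}

\subsection{General cones}

On open subsets of $\R^n$, the data $a$, $h$ and $\psi$ extend to the whole window.

\begin{thm}\label{Thm_Window}
Let $M\subseteq\R^n$ and $N\subseteq\R^m$ be open and connected, let $F,G$ be elliptic cones, and let $\cT:SH_F(M)\to SH_G(N)$ be an order isomorphism. Then $m=n$, and $G$ is obtained from $F$ by a linear change of variables. There are $G$-flat functions $a>0$ and $h$ on $N$, and a map $\psi:N\to\R^n$ with all $a\psi_i$ being $G$-flat, such that \eqref{Eq_Form} holds on a dense open set $N'$, which $\psi$ maps diffeomorphically onto a dense open subset of $M$. If $M$ and $N$ are convex, then $N'=N$ and $\psi(N)=M$.
\end{thm}

\noindent{\bf Proof.} By Theorem \ref{Thm_Main} and Lemma \ref{Lem_Examples}, only the extension to $N$ needs proof. The identity $\cT u+\cT v=2\cT(\frac{u+v}2)$ holds on $N'$, and so on $N$ by item 1 of that theorem. Taking $u=0$ and $v=2\cT^{-1}0$, we see that $\cT0$ is flat. Taking $u=\ell$ and $v=-\ell$, we see that $\cT\ell$ is flat for every affine function $\ell$. Hence $\cT0$, $\cT1-\cT0$ and $\cT x_i-\cT0$ are flat extensions of $h$, $a$ and $a\psi_i$. The extension of $a$ is non negative and $\Delta_B$-harmonic, so it is positive by the minimum principle. \qed

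\subsection{Classification of the point maps}

\begin{thm}\label{Thm_Which}
In the setting of Theorem \ref{Thm_Window}:
\begin{enumerate}
\item If $F=\cP$, then $h$ is affine and $\psi$ is fractional linear with denominator $a$.
\item If $F\ne\cP$ and $F$ contains no line, then $h$ and $\psi$ are affine and $a$ is constant.
\item If $n\ge2$ and $F=G=\{\operatorname{tr}A\ge0\}$, then $h$ is harmonic, $\psi$ is conformal on $N'$, and $a=c\,|\det D\psi|^{(n-2)/(2n)}$ there, for some constant $c>0$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof.} Assume that $F$ contains no line. Then neither does $G$, so $G$-flat functions are affine. Thus $h$, $a$ and $a\psi_i$ are affine, which gives item 1.

For item 2, translate so that $0\in N'$ and $\psi(0)=0$. Then $a(y)=a(0)(1+\iprod by)$ and $\psi(y)=\Lambda y/(1+\iprod by)$, where $\Lambda$ is invertible. We must show that $b=0$. The differential $D\psi(y)$ is a multiple of $\Lambda R_\xi$, where
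\[ R_\xi=I+\xi b^T,\qquad \xi=-\frac{y}{1+\iprod by}. \]
By item 2 of Theorem \ref{Thm_Main}, at $0$ and at $y$, we have $R_\xi^TGR_\xi=G$ for all small $\xi$. Since $G\ne\cP$, there are $A\in G$ and a small $\xi$ with $\iprod{A\xi}{\xi}<0$. Changing the sign of $\xi$ if needed, we assume $\iprod b\xi\ge0$. Then $R_\xi^j=I+t_j\xi b^T$ with $t_j\ge j$, and so
\[ \iprod{A\xi}{\xi}\,bb^T=\lim_{j\to\infty}t_j^{-2}(R_\xi^j)^TAR_\xi^j\in G. \]
As $G$ is elliptic, $b=0$.

In the case of item 3, the relation between the cones says that $D\psi\,D\psi^T=\lambda^2I$ on $N'$, for some function $\lambda>0$. Since $a$ and $a\psi_i$ are harmonic, $\operatorname{div}(a^2\nabla\psi_i)=0$. The rows of the cofactor matrix of $D\psi$ are divergence free, so also $\operatorname{div}(\lambda^{n-2}\nabla\psi_i)=0$. Hence the gradient of $a^2\lambda^{2-n}$ is orthogonal to every $\nabla\psi_i$, and it vanishes. Thus $a^4=c^4|\nabla\psi_1|^{2(n-2)}$ on some open set, and by analyticity on all of $N$. \qed

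\begin{rem}
The three items cover all elliptic cones which are invariant under $O(n)$. Indeed, $F\cap(-F)$ is then an invariant subspace which does not contain $I$, so it is either $\{0\}$ or the space of traceless matrices. Item 1 is the counterpart, for finite convex functions, of the theorem of \cite{AFM} on $Cvx(K)$. Item 2 includes the $k$-Hessian cones for $1<k<n$. In item 3 with $n\ge3$, the map $\psi$ is a M\"obius map by Liouville's theorem, so $\cT$ is a Kelvin transform up to a positive factor and a harmonic term.
\end{rem}

\section{Plurisubharmonic functions}\label{Sect_PSH}

\subsection{Introduction}

We state the results of this section together, starting with the two cases in which the point map is defined everywhere.

\begin{thm}\label{Thm_Stein}
Let $X$ and $Y$ be Stein manifolds. The order isomorphisms $\cT:PSH(X)\to PSH(Y)$ are exactly the maps
\[ \cT u=c\,(u\circ\psi)+h, \]
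where $c>0$ is a constant, $\psi:Y\to X$ is biholomorphic or anti-biholomorphic, and $h$ is pluriharmonic.
\end{thm}

\begin{thm}\label{Thm_Kahler}
Let $(X,\theta)$ and $(Y,\eta)$ be compact K\"ahler manifolds. The order isomorphisms $\cT:PSH(X,\theta)\to PSH(Y,\eta)$ are exactly the maps $\cT u=c\,(u\circ\psi)+h$, where $c>0$ is a constant, $\psi:Y\to X$ is biholomorphic or anti-biholomorphic, $h$ is smooth, and
\begin{equation}\label{Eq_Forms}
\eta+dd^ch=\pm c\,\psi^*\theta,
\end{equation}
with the sign $+$ in the holomorphic case and $-$ in the anti-holomorphic case.
\end{thm}

Now let $X$ be a compact K\"ahler manifold, and let $\theta$ be any smooth closed real $(1,1)$-form. Its class $\alpha=[\theta]$ is {\em big} if $PSH(X,\theta-\omega)\ne\emptyset$ for some K\"ahler form $\omega$. For a prime divisor $D$, let $\nu(\alpha,D)$ be the infimum of the generic Lelong numbers along $D$ of the closed positive currents in $\alpha$. For a big class, the sum $E(\alpha)=\sum_D\nu(\alpha,D)D$ is finite, and
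\[ P(\alpha)=\alpha-[E(\alpha)] \]
is the positive part in Boucksom's divisorial Zariski decomposition \cite{Bo}. If $\overline X$ is the conjugate manifold, then $PSH(X,\theta)=PSH(\overline X,-\theta)$. The words ``up to conjugation'' allow the replacement of $(X,\theta)$ by $(\overline X,-\theta)$.

\begin{thm}\label{Thm_Big}
Let $X$ and $Y$ be compact K\"ahler manifolds, and let $[\theta]$ and $[\eta]$ be big classes on them.
\begin{enumerate}
\item Let $\cT:PSH(X,\theta)\to PSH(Y,\eta)$ be an order isomorphism. Up to conjugation, there are a bimeromorphic map $\psi:Y\dashrightarrow X$, a constant $c>0$, and a smooth function $h$ on a dense Zariski open subset of $Y$, such that $\cT u=c\,(u\circ\psi)+h$ on this subset for all $u$.
\item The ordered sets $PSH(X,\theta)$ and $PSH(Y,\eta)$ are isomorphic if and only if, up to conjugation, there are a compact K\"ahler manifold $W$, modifications $\pi_1:W\to X$ and $\pi_2:W\to Y$, and $c>0$, such that
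\[ P(\pi_2^*[\eta])=c\,P(\pi_1^*[\theta]). \]
\end{enumerate}
\end{thm}

Write $PSH(K_X)$ for the ordered set of singular volume forms which are locally $e^\varphi|dz_1\wedge\dots\wedge dz_n|^2$ with $\varphi$ plurisubharmonic. These are the plurisubharmonic metrics on the canonical bundle.

\begin{cor}\label{Cor_General-Type}
Let $X$ and $Y$ be smooth complex projective varieties of general type. Then $PSH(K_X)$ and $PSH(K_Y)$ are order isomorphic if and only if $Y$ is birational to $X$ or to $\overline X$.
\end{cor}

\subsection{The Stein and K\"ahler cases}

\begin{lem}\label{Lem_Holomorphic}
In Theorem \ref{Thm_Main}, let the classes be $PSH(X,\theta)$ and $PSH(Y,\eta)$, as in Lemma \ref{Lem_Examples}(b). On each component of $N'$, the map $\psi$ is holomorphic or anti-holomorphic, $a$ equals a constant $c$, and \eqref{Eq_Forms} holds.
\end{lem}

\noindent{\bf Proof.} Let $\Lambda=D\psi(y)$. Composition with $\Lambda$ preserves $F_\C\cap(-F_\C)$, the space of quadratic forms with $Q(\xi)+Q(i\xi)=0$. This space contains the real and imaginary parts of $\ell^2$, for every complex linear functional $\ell$. Therefore
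\[ \ell\big(\Lambda(i\xi)-i\Lambda\xi\big)\cdot\ell\big(\Lambda(i\xi)+i\Lambda\xi\big)=\ell(\Lambda(i\xi))^2+\ell(\Lambda\xi)^2=0 \]
for all $\ell$ and $\xi$. So each $\xi$ satisfies $\Lambda(i\xi)=\pm i\Lambda\xi$. A vector space is not a union of two proper subspaces, and thus $\Lambda$ is complex linear or anti-linear. Since $\Lambda$ is invertible, the alternative is locally constant in $y$.

Let $f$ be the holomorphic one of the functions $\psi_1$ and $\overline{\psi_1}$. Both $a$ and $af$ are pluriharmonic, so $0=\partial\bar\partial(af)=\partial f\wedge\bar\partial a$. As $\partial f\ne0$ and $a$ is real, $a$ is locally constant. Finally, $h+q-c\,(p\circ\psi)$ is pluriharmonic, where $dd^cp=\theta$ and $dd^cq=\eta$. This is \eqref{Eq_Forms}. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{Thm_Stein}, \ref{Thm_Kahler}.} The listed maps are clearly order isomorphisms. For the converse, apply Lemma \ref{Lem_Examples}(b) with $Z=\emptyset$, taking for $\rho$ a smooth strictly plurisubharmonic function in the Stein case, and $\rho=0$ in the compact case. The classes are admissible and proper, so Theorem \ref{Thm_Main} holds with $M'=X$ and $N'=Y$. Lemma \ref{Lem_Holomorphic} completes the proof. \qed

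\begin{exm}
The Lelong class consists of the plurisubharmonic functions on $\C^n$ with $u\le\log(1+|z|)+O(1)$. Subtracting $\frac12\log(1+|z|^2)$ identifies it with $PSH(\C P^n,\theta)$, for a Fubini--Study form $\theta$. By Theorem \ref{Thm_Kahler}, its order automorphisms are the maps
\[ u\longmapsto u\Big(\frac{Az+b}{v^Tz+d}\Big)+\log|v^Tz+d|,\qquad \begin{pmatrix}A&b\\ v^T&d\end{pmatrix}\in GL_{n+1}(\C), \]
and their compositions with $u(z)\mapsto u(\bar z)$. So fractional linear maps appear in the complex setting as well.
\end{exm}

\subsection{Big classes}

Here Theorem \ref{Thm_Main} only gives a map between dense open sets, and we must show that it is meromorphic. We use Demailly's regularization theorem and Bishop's extension theorem.

\begin{thm}\label{Thm_Demailly}{\rm\cite[Theorem 3.2]{DP}}
Let $(X,\omega)$ be a compact K\"ahler manifold and $u\in PSH(X,\theta)$. There are positive numbers $\eps_j\to0$ and functions $u_j\in PSH(X,\theta+\eps_j\omega)$ decreasing to $u$, such that $\{u_j=-\infty\}$ is analytic and $u_j$ is smooth outside this set.
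\end{thm}

\begin{thm}\label{Thm_Bishop}{\rm\cite{Bi}}
Let $A$ be an analytic subset of a compact K\"ahler manifold $\Omega$, and let $\Gamma$ be a closed analytic subset of $\Omega\setminus A$, of pure dimension $n$ and of finite $2n$-dimensional volume. Then the closure of $\Gamma$ is analytic in $\Omega$.
\end{thm}

Let $\cT$ be as in Theorem \ref{Thm_Big}. By bigness and Theorem \ref{Thm_Demailly}, there are a K\"ahler form $\omega_1$ and a function $\rho_1\in PSH(X,\theta-\omega_1)$, which is smooth outside a proper analytic set $Z_1$. Choose $\omega_2,\rho_2,Z_2$ on $Y$ in the same way. We apply Theorem \ref{Thm_Main} on $M=X\setminus Z_1$ and $N=Y\setminus Z_2$.

\begin{lem}\label{Lem_Closed-Graph}
The graph of $\psi:N'\to M'$ is closed in $N\times M$.
\end{lem}

\noindent{\bf Proof.} Let $y_k\in N'$ satisfy $y_k\to y\in N$ and $x_k=\psi(y_k)\to x\in M$. Write $\cT\cU_{x_k,0}=\cU_{y_k,s_k}$. Suppose that $s_k\to-\infty$. For each $j$, the function $\cT^{-1}(\rho_2-j)$ is then non negative at $x_k$ for large $k$, and hence at $x$. So the prime filter $\cT\cU_{x,0}$ contains all $\rho_2-j$, which is impossible. Passing to a subsequence, we may therefore assume that $s_k\ge s$ for some real $s$.

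If $u\ge0$ near $x$, then $(\cT u)(y_k)\ge s$ for large $k$, and so $(\cT u)(y)\ge s$. Thus the prime filter $\cV=\cT^{-1}\cU_{y,s}$ contains every element of $PSH(X,\theta)$ which is non negative near $x$.

We claim that $\cU_{x,0}\subseteq\cV$. Let $u(x)\ge0$, and take $u_j$ from Theorem \ref{Thm_Demailly}, with $\omega=\omega_1$. The functions
\[ \tilde u_j=\frac{u_j+\eps_j(\rho_1-\rho_1(x)+1)}{1+\eps_j} \]
belong to $PSH(X,\theta)$, are uniformly bounded above, and converge to $u$ almost everywhere. Each of them is continuous and positive at $x$, so it lies in $\cV$. Let $w_j\in\cV$ be the upper-semi-continuous regularization of $\sup_{i\ge j}\tilde u_i$. It equals this supremum almost everywhere, so $w_j$ decreases to $u$. By (P3) and (P1), $u\in\cV$.

We have shown that $\cT\cU_{x,0}\subseteq\cU_{y,s}$. By Corollary \ref{Cor_Filter}, $\cT\cU_{x,0}$ is a point filter with base point $y$. By Proposition \ref{Prop_Point-Map}, $y\in N'$ and $\psi(y)=x$. \qed

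\medskip
\noindent{\bf Proof of Theorem \ref{Thm_Big}.} {\sl The map is bimeromorphic.} Fix a component $N_0$ of $N'$. By Lemma \ref{Lem_Holomorphic}, up to conjugation, $\psi$ is holomorphic on $N_0$ and $a=c$ there. By Lemma \ref{Lem_Closed-Graph}, the graph $\Gamma$ of $\psi|_{N_0}$ is a closed complex submanifold of $N\times M$, of dimension $n=\dim X=\dim Y$. The complement of $N\times M$ in $Y\times X$ is analytic.

Let us bound the volume of $\Gamma$. The function $v=\cT\rho_1$ is smooth on $N_0$, and by \eqref{Eq_Forms},
\[ \eta+dd^cv=c\,\psi^*(\theta+dd^c\rho_1)\ge c\,\psi^*\omega_1\qquad\text{on }N_0. \]
Choose a K\"ahler form $\omega\ge\eta+c\,\omega_2$ on $Y$. The bounded function $\max\{v,-j\}$ lies in $PSH(Y,\omega)$, so its Monge--Amp\`ere measure has total mass $\int_Y\omega^n$. It agrees with $v$ on the open set $N_0\cap\{v>-j\}$. Letting $j\to\infty$ we get
\[ c^n\int_{N_0}(\omega_2+\psi^*\omega_1)^n\le\int_{N_0}(\omega+dd^cv)^n\le\int_Y\omega^n. \]
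So $\Gamma$ has finite volume, and its closure $\Gamma'$ is analytic by Theorem \ref{Thm_Bishop}.

The set $\Gamma'\setminus\Gamma$ is analytic, of dimension less than $n$. By the proper mapping theorem, its projection to $Y$ is a proper analytic subset, while $\Gamma'$ projects onto $Y$. The complement of that subset therefore lies in $N_0$, and over it the projection $\Gamma'\to Y$ is biholomorphic. The same holds for the projection to $X$. Hence $\Gamma'$ is the graph of a bimeromorphic map, which proves item 1.

\smallskip\noindent{\sl The condition in item 2 is sufficient.} If $\pi:W\to X$ is a modification, then $u\mapsto u\circ\pi$ is an order isomorphism of $PSH(X,\theta)$ onto $PSH(W,\pi^*\theta)$, by extension across analytic sets. Let $\alpha=[\pi^*\theta]$, and write the current of integration over $E(\alpha)$ as $\gamma+dd^cf$, with $\gamma$ smooth and $f\in PSH(W,\gamma)$. By Siu's decomposition, every closed positive current in $\alpha$ dominates $E(\alpha)$. Hence $v\mapsto v+f$ is an order isomorphism of $PSH(W,\pi^*\theta-\gamma)$ onto $PSH(W,\pi^*\theta)$. The form $\pi^*\theta-\gamma$ represents $P(\alpha)$. It remains to note that the isomorphism type of the ordered set does not change when the form is multiplied by a positive constant or, by the $\partial\bar\partial$-lemma, replaced by a cohomologous one.

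\smallskip\noindent{\sl The condition is necessary.} Let $W$ be a K\"ahler resolution of $\Gamma'$, with projections $\pi_1,\pi_2$ to $X,Y$. Put $\alpha=\pi_1^*[\theta]$ and $\beta=\pi_2^*[\eta]$. The transform $\cT$ lifts to an order isomorphism $\cT':PSH(W,\pi_1^*\theta)\to PSH(W,\pi_2^*\eta)$. By item 1, the element $\cT'u-cu$ of $L^1(W)$ does not depend on $u$. Neither does the current
\[ \Theta=(\pi_2^*\eta+dd^c\cT'u)-c\,(\pi_1^*\theta+dd^cu). \]
It is closed and of order zero, and by \eqref{Eq_Forms} it is supported on a proper analytic set. By the support theorem \cite[III.2]{De}, it is a real divisor. Taking generic Lelong numbers along each prime divisor, and then the infimum over $u$, we get $E(\beta)=cE(\alpha)+\Theta$. In cohomology, $\beta=c\alpha+[\Theta]$. Subtracting, $P(\beta)=cP(\alpha)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{Cor_General-Type}.} Dividing by a smooth volume form and taking logarithms identifies $PSH(K_X)$ with $PSH(X,\theta)$, where $\theta$ represents the big class $c_1(K_X)$. One direction now follows from Theorem \ref{Thm_Big} and Chow's theorem. For the other, note that $PSH(K_X)=PSH(K_{\overline X})$, and let $\psi:Y\dashrightarrow X$ be birational. It is holomorphic outside an analytic set of codimension at least two. The pullback of a volume form with weight $\varphi$ has the plurisubharmonic weight $\varphi\circ\psi+\log|\det D\psi|^2$, which extends across that set. Thus pullback by $\psi$ is an order preserving map $PSH(K_X)\to PSH(K_Y)$, and pullback by $\psi^{-1}$ is its inverse. \qed

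\subsection{Additional results}

From now on $(X,\theta)$ and $(Y,\eta)$ are compact K\"ahler manifolds, and
\[ \cH_X=\{u\in C^\infty(X):\theta+dd^cu>0\} \]
is the space of K\"ahler potentials. Every element of $PSH(X,\theta)\cup\{-\infty\}$ is the limit of a strictly decreasing sequence in $\cH_X$, see \cite{BK}. If the limit is continuous, the convergence is uniform by Dini's theorem.

\subsubsection{Bounded, finite energy and smooth potentials}

Call $\cC\subseteq PSH(X,\theta)$ an {\em upper class} if it contains the constants, and contains with each function all larger elements of $PSH(X,\theta)$. The bounded potentials and the finite energy classes $\mathcal E^p$ of \cite{GZ} are examples.

\begin{thm}\label{Thm_Smaller}
Every order isomorphism between upper classes on $X$ and $Y$, and every order isomorphism $\cH_X\to\cH_Y$, has the form given in Theorem \ref{Thm_Kahler}.
\end{thm}

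\noindent{\bf Proof.} It suffices to extend the given map $\cT$ to an order isomorphism of $PSH(X,\theta)\cup\{-\infty\}$ onto $PSH(Y,\eta)\cup\{-\infty\}$. The extension must preserve the least element $-\infty$.

\smallskip\noindent{\sl Upper classes.} For $u\in PSH(X,\theta)\cup\{-\infty\}$ let $\cC_u=\{v\in\cC:v\ge u\}$. The functions $\max\{u,-j\}$ lie in $\cC_u$ and decrease to $u$, so $u\le u'$ if and only if $\cC_u\supseteq\cC_{u'}$. If any sequence $u_j\in\cC$ decreases to $u$, then $\cC_u$ is the set of those $v\in\cC$ for which $v$ is the greatest lower bound, in $\cC$, of the functions $\max\{v,u_j\}$. Thus the family of sets $\cC_u$ is defined by the order of $\cC$, and the action of $\cT$ on it is the required extension.

\smallskip\noindent{\sl Smooth potentials.} By uniform approximation, $z\le\max\{u,w\}$ holds in $\cH_X$ if and only if $z$ lies below every common upper bound of $u$ and $w$. Next, $\min_iu_i\le\max_jv_j$ holds if and only if \eqref{Eq_Min} holds in $\cH_X$ with $v=\max_jv_j$. Indeed, if the inequality fails at $x$, choose $w\ge v$ in $\cH_X$ with $w(x)<\min_iu_i(x)$, and obtain $z$ by adding to $w$ a small smooth bump at $x$. So $\cT$ preserves this relation.

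Call a non empty proper subset $\cU\subset\cH_X$ a {\em cut} if $\min_iu_i\not\le\max_jv_j$ for all finite families $u_i\in\cU$ and $v_j\in\cH_X\setminus\cU$. Cuts are mapped to cuts. By compactness, as in Lemma \ref{Lem_Filter}, each cut has a base point $x$, such that $u(x)\ge v(x)$ whenever $u\in\cU$ and $v\notin\cU$. Hence
\[ \{u:u(x)>t\}\subseteq\cU\subseteq\{u:u(x)\ge t\} \]
for some real $t$. By (A3) and approximation, $u(x)-u(x')$ is unbounded above on $\cH_X$ when $x\ne x'$. So nested cuts have the same base point.

Let $u,v\in\cH_X$. We claim that $u(x)\ge v(x)$ for some $x$ if and only if there are $w\in\cH_X$ and cuts $\cU_0,\cU_1,\cU_2$ with
\[ \cU_0\subseteq\cU_1\cap\cU_2,\qquad u\in\cU_1,\quad w\notin\cU_1,\qquad w\in\cU_2,\quad v\notin\cU_2. \]
If they exist, then $u\ge w\ge v$ at the common base point. Conversely, choose $w\in\cH_X$ with $w(x)=u(x)$, whose differential at $x$ differs from those of $u$ and $v$. There are sequences $x_k,x_k'\to x$ with $u(x_k)>w(x_k)$ and $w(x_k')>v(x_k')$. Fix a free ultrafilter on the positive integers. Let $\cU_1$ consist of those $f$ for which $f(x_k)\ge u(x_k)$ along the ultrafilter, and $\cU_2$ of those for which $f(x_k')\ge w(x_k')$ along it. Together with $\cU_0=\{f:f(x)>u(x)\}$, these are the required cuts.

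By the claim, $\cT$ and $\cT^{-1}$ preserve the relation ``$u<v$ everywhere''. For strictly decreasing sequences in $\cH_X$, compactness shows that $\lim u_i\le\lim v_j$ if and only if every $v_j$ lies above some $u_i$. Therefore $\lim u_j\mapsto\lim\cT u_j$ is a well defined order isomorphism. It extends $\cT$: if $u=\lim u_j$ lies in $\cH_X$, then $\cT u$ and $\lim\cT u_j$ have the same strict upper bounds in $\cH_Y$, so they are equal. \qed

\subsubsection{Order reversing isomorphisms}

Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR} constructed an order reversing Legendre transform on a neighborhood of a real analytic K\"ahler metric. We show that nothing of this kind exists globally.

\begin{thm}\label{Thm_No-Duality}
There is no bijection $\cT:\cH_X\to\cH_Y$ such that $u\le v$ if and only if $\cT u\ge\cT v$.
\end{thm}

The obstruction is that a potential can be flattened along a long arc by an arbitrarily small change. This is not possible for a strictly convex function.

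\begin{lem}\label{Lem_Flatten}
Let $v\in\cH_Y$, and let $y_1\ne y_2$ lie in a holomorphic chart with convex image. There are continuous $w_0\in PSH(Y,\eta)$, uniformly as close to $v$ as we wish, such that $\eta+dd^cw_0=0$ on a connected open subset of the chart containing $y_1$ and $y_2$.
\end{lem}

\noindent{\bf Proof.} Use coordinates $(z_1,z')$, with $z_1=s+it$, in which $y_1,y_2$ are the ends of the segment $I=[-1,1]\times\{0\}$. Write $\eta+dd^cv=dd^cp$ in the chart. After a $C^2$-small change of $v$, we may assume that $p$ is a real polynomial near $I$. We are free to subtract pluriharmonic functions from $p$. Expand in the variables $(t,z')$:
\[ p=p_0(s)+p_1'(s)\,t+\operatorname{Re}\big(b(s)^Tz'\big)+O(t^2+|z'|^2). \]
After subtracting $\operatorname{Re}\big(p_0(z_1)-ip_1(z_1)+b(z_1)^Tz'\big)$, the expansion starts with a quadratic form $Q_s(t,z')$, which is strictly plurisubharmonic for each fixed $s$. In particular its coefficient $\mu(s)$ of $t^2$ is positive, and we can write
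\[ Q_s=\mu(s)\,(t+\ell_s(z'))^2+R_s(z') \]
with $\ell_s$ real linear. The first term vanishes on a complex hyperplane which is a graph over $z'$, so $R_s$ is strictly plurisubharmonic. Thus $R_s$ is the sum of a positive definite Hermitian form and of $\operatorname{Re}\gamma_s$, where $\gamma_s$ is a complex quadratic form depending analytically on $s$. Subtract $\operatorname{Re}\gamma_{z_1}(z')$ from $p$. The quadratic part is now positive definite, so for small $\kappa,\delta>0$,
\[ p\ge\kappa(t^2+|z'|^2)\qquad\text{on}\quad K=\{|s|\le1+\delta,\ t^2+|z'|^2\le\delta^2\}. \]
For small $\tau>0$, the pluriharmonic function $g=\tau\operatorname{Re}(1+\delta-z_1^2)$ satisfies $g<p$ on $\partial K$, and $g>0=p$ on $I$. Let $w_0=v-p+\max\{p,g\}$ on $K$, and $w_0=v$ elsewhere. Then $w_0\in PSH(Y,\eta)$ and $w_0-v=O(\tau)$. On the component of $\{g>p\}$ containing $I$ we have $\eta+dd^cw_0=0$. \qed

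\medskip
\noindent{\bf Proof of Theorem \ref{Thm_No-Duality}.} Suppose that $\cT$ exists. Take two non zero, non negative bump functions in $\cH_X$, with disjoint supports. Their minimum is $0$, so they satisfy \eqref{Eq_Min} with $v=0$. Let $u_1,u_2$ be their images, and now put $v=\cT0$. Reversing the order, we get $v\not\le u_1$, $v\not\le u_2$, and the following property.

\smallskip\noindent$(*)$ Let $w,z\in\cH_Y$ and $w\le v$. If, for $i=1$ and for $i=2$, the function $z$ lies above every common lower bound of $u_i$ and $w$ in $\cH_Y$, then $z\ge w$.
\smallskip

A connected complex manifold contains a dense open set biholomorphic to a polydisc \cite{FS}. In such a subset of $Y$ choose $y_1\ne y_2$ with $u_i(y_i)<v(y_i)$. Lemma \ref{Lem_Flatten}, applied to $v$ minus a small constant, gives a continuous $w_0<v$ with $w_0(y_i)>u_i(y_i)$, such that $\eta+dd^cw_0=0$ on a connected open set $O$ containing both points. Choose $\delta_0>0$ and balls $B_i\Subset O$ around $y_i$ with $u_i\le w_0-\delta_0$ on $B_i$. By the sub-mean value inequality along a chain of balls, there is $\delta>0$ with the following property: a non positive subharmonic function on $O$, which is at most $-\delta_0$ on $B_1$ or on $B_2$, is at most $-2\delta$ on $B_1$.

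Choose $w\in\cH_Y$ with $w_0\le w\le\min\{v,w_0+\delta\}$. If $f$ is a common lower bound of $u_i$ and $w$, then $f-w_0-\delta$ is a subharmonic function of the kind just described. Hence $f\le w-\delta$ on $B_1$. Let $z\in\cH_Y$ be obtained from $w$ by subtracting a small bump supported in $B_1$, of height less than $\delta$. Then $z$ lies above all such $f$, but $z\not\ge w$. This contradicts $(*)$. \qed

\end{document}
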